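# Fundamental Limits of Caching: Linear Codes Are Not Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the caching network of Maddah-Ali and Niesen, where a server with $N$ files serves $K$ users, each with a cache of $M$ files, over a shared link. It has been open whether linear codes always achieve the optimal memory-rate tradeoff. We show that they do not. For $N=2$ and $K=4$, we determine the exact tradeoff under linear prefetching and arbitrary delivery. We then construct a zero-error scheme with nonlinear coded prefetching whose rate is strictly smaller for every $\frac14<M<\frac23$.

## I. Introduction

A caching system stores content near the users before their requests are known, so that less has to be sent afterwards. Maddah-Ali and Niesen [1] showed that a suitable placement lets one coded transmission serve several users. The optimal rate is known when the caches hold uncoded bits [2], and it is known within a factor of about two in general [3].

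For small caches, it pays to code the cached content as well [4]–[6]. In the scheme of Gómez-Vilardebó [5], every cached symbol mixes subfiles of different files. The server transmits the subfiles that keep a user from reading its own cache, and these are subfiles that other users have requested. Sums within a file then let users with a common request share what they have read.

All of these schemes are linear. This paper treats a question that is not considered in [5] and has been open since the model was introduced: *can a nonlinear code outperform all linear codes?* For $N=K=3$, Tian [7] found a point of the Shannon-type outer bound that linear codes cannot reach, and Cao and Xu [8] determined the linear tradeoff. These results leave open whether the codes or the outer bound should be improved. Separations are known in network coding [9] and index coding [10], but there the instance is designed for the purpose. A caching network is fixed by $N$ and $K$, and one placement must serve all demands.

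We answer the question affirmatively. In our scheme, as in [5], the delivery of one file unlocks the cached information about another. However, the pieces mixed in a cache are no longer subfiles. They are nonlinear functions of the files, chosen to violate Ingleton's inequality [11].

Section II gives the model and earlier results. Section III states the main results. Section IV describes the scheme, starting from a linear example, and Section V concludes. The converse is proved in Appendix A.

## II. System Model and Previous Results

A server holds independent files $W_1,\dots,W_N$, each uniform on an alphabet of size $2^F$. Logarithms are in base two, and $F$ need not be an integer.

In the *placement phase*, user $k\in\{1,\dots,K\}$ stores $Z_k=\phi_k(W_1,\dots,W_N)$, which takes at most $2^{MF}$ values. In the *delivery phase*, a demand $\mathbf d=(d_1,\dots,d_K)$ is announced. The server broadcasts a function $X_{\mathbf d}$ of the files, which takes at most $2^{RF}$ values. User $k$ must recover $W_{d_k}$ from $(Z_k,X_{\mathbf d})$.

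A pair $(M,R)$ is *achievable* if, for every $\epsilon>0$, some scheme with $F\ge1/\epsilon$, memory at most $M+\epsilon$ and rate at most $R+\epsilon$ has error probability at most $\epsilon$ for every demand. The smallest achievable rate is $R^*(M)$.

A scheme has *linear prefetching* if the file alphabet is a finite abelian group $G$ and each $\phi_k$ is a homomorphism on $G^N$. The delivery and the decoders may be arbitrary. This class contains the vector linear codes over all finite fields and rings, and it is closed under memory sharing. We write $R_L(M)$ for the smallest rate achievable within it.

### A. Previous Results

Linear codes are optimal for $K=2$ and any $N$, and for $(N,K)=(2,3)$ [1], [7]. From now on, $N=2$ and $K=4$. In this case, the pairs

$$
(0,2),\quad \left(\tfrac14,\tfrac32\right),\quad \left(\tfrac23,1\right),\quad \left(1,\tfrac23\right),\quad \left(\tfrac32,\tfrac14\right),\quad (2,0) \tag{1}
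$$

are achieved by linear codes. The second pair is due to [4] and is also obtained in [5]. The third is from [6], [7], and the others are from [1]. Every achievable pair satisfies [1], [7]

$$
2M+R\ge2,\qquad 3M+3R\ge5,\qquad 5M+6R\ge9,\qquad M+2R\ge2. \tag{2}
$$

Thus $R^*(M)=R_L(M)$ for $M\le\frac14$ and for $M\ge\frac23$.

The remaining interval is open; see [12] for a recent account. On it, the best earlier rate that we know of is $(9-6M)/5$, obtained by memory sharing in (1). The best lower bounds are those of [7]:

$$
14M+11R\ge20,\qquad 9M+8R\ge14. \tag{3}
$$

The constructions closest to ours are those of Tian and Chen [6] and Zhang and Tian [13]. From [6] we take the subfiles indexed by pairs of users, and the use of generic combinations across files in place of the sums in [4], [5]. Delivering different copies of a block in different ways, under one jointly coded cache, appears in [13]. Common information was used for a linear caching converse in [8]. Distributions that violate Ingleton's inequality have long been known; see, for example, [14].

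## III. Main Result

The first theorem gives the pair achieved by the nonlinear scheme.

**Theorem 1.** *For $N=2$ and $K=4$, the pair*

$$
M_0=\frac{16-6\log 3}{32-11\log 3}\approx0.44559,\qquad R_0=2-\frac53M_0\approx1.25735 \tag{4}
$$

*is achievable with zero error.*

It is proved in Section IV-B. The second theorem gives the limit of linear prefetching.

**Theorem 2.** *For $N=2$ and $K=4$, every pair achievable with linear prefetching satisfies*

$$
26M+21R\ge38, \tag{5}
$$

$$
21M+18R\ge32. \tag{6}
$$

*The pair $\left(\frac49,\frac{34}{27}\right)$ is achieved with linear prefetching and linear delivery. Consequently, for $0\le M\le2$,*

$$
R_L(M)=\max\left\{2-2M,\ \frac{38-26M}{21},\ \frac{32-21M}{18},\ \frac{5-3M}{3},\ \frac{9-5M}{6},\ \frac{2-M}{2}\right\}.
$$

The linear code is the example of Section IV-A. The rest of Theorem 2 and the following corollary are proved in the Appendices.

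**Corollary 1.** *For $N=2$ and $K=4$, we have $R^*(M)<R_L(M)$ if and only if $\frac14<M<\frac23$. In particular, linear codes are not sufficient for coded caching.*

*Remark 1.* Both new pairs lie on the line $R=2-\frac53M$. Along this line, linear prefetching can reach $M=\frac49$ and no further. The inequality $M_0>\frac49$ is equivalent to $3^5<2^8$, so the separation does not rest on numerical computation.

*Remark 2.* No smaller value of $N+K$ gives a separation. The systems with $N+K\le5$ are either trivial or covered by [1], [7].

Table I compares the rates. The nonlinear gain is small, about $5.7\times10^{-4}$ files at $M_0$. A gap to the general lower bound (3) remains.

**Table I. Rates for $N=2$ and $K=4$.**

| | $M=1/3$ | $M=M_0$ | $M=1/2$ |
|---|---|---|---|
| Memory sharing in (1) | 1.40000 | 1.26529 | 1.20000 |
| Linear optimum (Theorem 2) | 1.39683 | 1.25792 | 1.19444 |
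| Theorem 1 with memory sharing | 1.39662 | 1.25735 | 1.19401 |
| Lower bound (3) | 1.39394 | 1.25107 | 1.18750 |

## IV. Proposed Caching Scheme

We begin with a linear example, and then replace one of its components by a nonlinear one.

In both schemes, each user is assigned a function of each file, called its *view*. The cache mixes the two views and has about the size of one of them. The server describes each file partially, so that two conditions hold:

- the description of a file, together with the view of any user requesting it, determines the file;
- for every user, few enough pairs of views agree with the descriptions for the cache to identify the true pair.

The logarithm of the number of values of a view that agree with the description is called the user's *residual* for that file.

The views are symmetric in the users and in the files, so there are three types of demands to consider.

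- **Type I:** all users request the same file. The server sends it, at rate $1$.
- **Type II:** user 4 requests $W_1$, and users 1, 2, 3 request $W_2$.
- **Type III:** users 1, 2 request $W_1$, and users 3, 4 request $W_2$.

### A. Example

We achieve $\left(\frac49,\frac{34}{27}\right)$ over a large field $\mathbb F_q$. In this subsection, all sizes are counted in symbols of $\mathbb F_q$. We use two kinds of blocks.

A *pair block* consists of six free symbols $u_{ij}=u_{ji}$, one for each pair of users. User $k$ views the three symbols whose index contains $k$.

A *parity block* consists of four symbols with $v_1+v_2+v_3+v_4=0$, so it carries three free symbols. User $k$ views $v_k$.

Each file consists of three pair blocks and three parity blocks. It therefore has $27$ symbols, and each view has $12$.

Table II lists the ways in which we describe a block. There, $\theta$ is a fixed element of $\mathbb F_q\setminus\{0,-1\}$ and $i\in\{1,2,3\}$. In every row, the symbols sent and the view of any one requester determine the block. For Q3, this holds because the only undetermined direction is $(\theta,1,-1-\theta,0)$, whose first three entries are nonzero.

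**Table II. Descriptions of one block.**

| Mode | Requesters | Symbols sent | Number sent | Residual of a requester | Residual of another user |
|---|---|---|---|---|---|
| P1 | 4 | $u_{12},u_{13},u_{23}$ | 3 | 3 | 1 |
| P2 | 1, 2 | $u_{34},\ u_{13}+u_{23},\ u_{14}+u_{24}$ | 3 | 3 | 1 |
| P2′ | 1, 2 | all except $u_{12}$ | 5 | 1 | 0 |
| P3 | 1, 2, 3 | $u_{14},u_{24},u_{34},\ u_{12}+u_{13}+u_{23}$ | 4 | 2 | 0 |
| Q1($i$) | 4 | $v_j$ for $j\in\{1,2,3\}\setminus\{i\}$ | 2 | 1 | 1 for user $i$, otherwise 0 |
| Q2 | 1, 2 | $v_3,v_4$ | 2 | 1 | 0 |
| Q3 | 1, 2, 3 | $v_4,\ v_1-\theta v_2$ | 2 | 1 | 0 |

*Demands of Type II.* For $W_1$, use P1 on all pair blocks, and Q1($i$) on the $i$-th parity block. This takes $9+6=15$ symbols. The residual is $12$ for user 4, and $3+1=4$ for each other user.

For $W_2$, use P3 on all pair blocks and Q3 on two parity blocks, and send the third parity block in full. This takes $12+4+3=19$ symbols. The residual is $0$ for user 4, and $6+2=8$ for each other user.

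*Demands of Type III.* For $W_1$, use P2 on two pair blocks, P2′ on the third, and Q2 on all parity blocks. This takes $6+5+6=17$ symbols. The residual is $6+1+3=10$ for users 1, 2, and $2$ for users 3, 4. Describe $W_2$ in the same way, with the two pairs of users exchanged.

*Prefetching.* In both cases $34$ symbols are sent, and the two residuals of every user add up to $12$. Hence the pairs of views that agree with the broadcast form a coset of a $12$-dimensional subspace of $\mathbb F_q^{24}$. This subspace depends only on the user and the demand.

Each user caches the product of a $12\times24$ matrix with its pair of views. The matrix is injective on a given $12$-dimensional subspace when a certain determinant is nonzero, and this determinant is a nonzero polynomial in the matrix entries. There are at most $4\cdot14$ subspaces to consider, so for large $q$ one matrix is injective on all of them.

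Every user then recovers both of its views, and hence its file. This gives $M=\frac{12}{27}$ and $R=\frac{34}{27}$.

### B. Nonlinear Scheme

We now prove Theorem 1. We keep the pair blocks, over $\mathbb F_2$, where modes P1, P2, P2′ and P3 remain valid. We replace the parity blocks by a set of even-weight columns with a *nonuniform* composition.

Let $\lambda=\log3$, and let $n$ be a large multiple of $12$. We write $x\doteq y$ when $|x-y|=O(\log n)$.

*The nonlinear block.* Let $\mathcal T$ be the set of binary $4\times n$ matrices in which

- the columns $0000$ and $1111$ each occur $n/4$ times, and
- each of the six columns of weight two occurs $n/12$ times.

User $k$ views row $k$. The set $\mathcal T$ is invariant under row permutations, and column permutations act transitively on it. By Stirling's formula,

$$
\log|\mathcal T|\doteq n\left(2\cdot\tfrac14\log4+6\cdot\tfrac1{12}\log12\right)=\left(2+\tfrac\lambda2\right)n. \tag{7}
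$$

For a set $A$ of users, a *cell for $A$* is a subset $\mathcal C\subseteq\mathcal T$ such that, for every $k\in A$, distinct members of $\mathcal C$ differ in row $k$. The server describes the block by naming a cell that contains it. The following cells take the place of Q1, Q2 and Q3. Put

$$
\eta=\tfrac53-\tfrac\lambda2 .
$$

**Lemma 1.** *For large $n$, there are*

1. *a cell $\mathcal C_1$ for $\{4\}$ with $\log|\mathcal C_1|\doteq n$, on which each of rows 1, 2, 3 takes at most $2^{n/3}$ values;*
2. *a cell $\mathcal C_2$ for $\{1,2\}$ with $\log|\mathcal C_2|\doteq\eta n$, on which rows 3 and 4 are constant;*
3. *a cell $\mathcal C_3$ for $\{1,2,3\}$ with $\log|\mathcal C_3|=2n/3$, on which row 4 is constant.*

*Proof.* 1) Split the columns into six groups of size $n/6$, indexed by $(i,c)\in\{1,2,3\}\times\{0,1\}$. Let $\mathcal C_1$ consist of the matrices for which, in every group $(i,c)$,

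- the two rows in $\{1,2,3\}\setminus\{i\}$ are identically $c$, and
- rows $i$ and 4 are equal and contain $n/12$ ones.

Group $(i,c)$ contains $n/12$ copies of the column $cccc$ and $n/12$ copies of one column of weight two. The six groups give the six different columns of weight two, so $\mathcal C_1\subseteq\mathcal T$. Row 4 determines the matrix, and $|\mathcal C_1|=\binom{n/6}{n/12}^6$. Each row $i\le3$ varies only in the $n/3$ columns of the groups $(i,0)$ and $(i,1)$.

2) Let $\mathcal C_2$ consist of all matrices in $\mathcal T$ that agree with a fixed one in rows 3 and 4. Since all columns have even weight, each of rows 1 and 2 determines the other.

The last two rows read $00$ in $n/3$ columns, of which $n/12$ must be $1100$ and the rest $0000$. The count is the same for $11$. They read $01$ in $n/6$ columns, which split equally between two patterns, and the same holds for $10$. Therefore

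$$
|\mathcal C_2|=\binom{n/3}{n/12}^2\binom{n/6}{n/12}^2,\qquad
\log|\mathcal C_2|\doteq\frac{2n}3\left(2-\frac{3\lambda}4\right)+\frac n3=\eta n .
$$

3) Some value of row 4 is shared by at least $2^{-n}|\mathcal T|$ matrices. Among these, repeatedly select a matrix and discard all matrices that agree with it in row 1, row 2 or row 3. By row symmetry, any two rows of a matrix in $\mathcal T$ are shared by exactly $|\mathcal C_2|$ matrices. Each step thus discards at most $3|\mathcal C_2|$ matrices, and the number selected is at least

$$
\frac{2^{-n}|\mathcal T|}{3|\mathcal C_2|}\ge2^{(\lambda-2/3)n-O(\log n)}.
$$

As $\lambda>4/3$, this exceeds $2^{2n/3}$ for large $n$. Keep $2^{2n/3}$ of the selected matrices. ∎

A column permutation maps each of these cells to a cell with the same properties. The next lemma, a form of Ahlswede's covering lemma [15], bounds the cost of naming one.

**Lemma 2.** *For every nonempty $\mathcal C\subseteq\mathcal T$, the set $\mathcal T$ is covered by $L=\lceil(1+\ln|\mathcal T|)\,|\mathcal T|/|\mathcal C|\rceil$ images of $\mathcal C$ under column permutations.*

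*Proof.* Choose $L$ permutations independently and uniformly. By transitivity, the expected number of uncovered matrices is $|\mathcal T|(1-|\mathcal C|/|\mathcal T|)^L\le e^{-1}<1$. ∎

We fix such a cover for each cell of Lemma 1 and each relabeling of the users. To describe a matrix *with $\mathcal C_j$* means to send the index of the first member of the corresponding cover that contains it. This takes $\log|\mathcal T|-\log|\mathcal C_j|+O(\log n)$ bits.

*The files.* Let $a$ be the largest even integer not exceeding $(2\eta-1)n=\left(\frac73-\lambda\right)n$, and put

$$
m=3a+n,\qquad b=\frac m6=\frac a2+\frac n6 .
$$

Then $b$ is an integer. Since $\frac73-\lambda>\frac13$, we have $b\le a$ for large $n$. The choice of $a$ also gives

$$
a+\eta n\doteq\frac m2. \tag{8}
$$

Each file consists of $a$ binary pair blocks and one matrix of $\mathcal T$. By (7),

$$
F=6a+\log|\mathcal T|\doteq\left(16-\tfrac{11}2\lambda\right)n,\qquad m\doteq(8-3\lambda)n. \tag{9}
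$$

*Delivery scheme.* For a pair block, the number of bits sent is six minus the residual of a requester. For the matrix, the residual of a requester is the logarithm of the cell size. Hence a description of a file that leaves its requesters a residual $\sigma$ takes $F-\sigma+O(\log n)$ bits.

*Demands of Type II.* Describe $W_1$ with P1 on all pair blocks and with $\mathcal C_1$. Describe $W_2$ with P3 on all pair blocks and with $\mathcal C_3$.

For user 4, the residual of $W_1$ is $3a+\log|\mathcal C_1|\doteq m$, and that of $W_2$ is $0$. For each other user, the residual of $W_1$ is at most $a+n/3=m/3$, and that of $W_2$ is $2a+2n/3=2m/3$. The number of bits sent is

$$
(F-m)+\left(F-\tfrac23m\right)+O(\log n)=2F-\tfrac53m+O(\log n).
$$

*Demands of Type III.* Describe $W_1$ with P2 on $b$ pair blocks, with P2′ on the other $a-b$, and with $\mathcal C_2$. By (8), the residual of users 1 and 2 is

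$$
3b+(a-b)+\log|\mathcal C_2|\doteq2b+a+\eta n\doteq\tfrac56m .
$$

The residual of users 3 and 4 is $b=m/6$. Describe $W_2$ symmetrically. The number of bits sent is again $2F-\frac53m+O(\log n)$.

*Prefetching scheme.* Fix a user. Given a demand of Type II or III and the two descriptions, call the set of its pairs of views that agree with them a *candidate set*. In all cases the two residuals add up to at most $m+O(\log n)$. So there is an integer $m'\doteq m$ such that every candidate set has at most $2^{m'}$ elements. A candidate set is determined by the demand and the files, so there are at most $16\cdot2^{2F}$ of them.

The user caches an $m'$-bit label of its pair of views. As in Slepian–Wolf coding [16], we choose the labels of all pairs independently and uniformly. The probability that some candidate set contains $n$ pairs with a common label is at most

$$
16\cdot2^{2F}\cdot2^{m'}\binom{2^{m'}}{n}2^{-m'n}\le\frac{2^{4+2F+m'}}{n!}.
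$$

This is below one for large $n$, because $F$ and $m'$ are $O(n)$. For each user, we fix a labeling for which the event does not occur. The labeling does not depend on the demand.

*Decoding.* From the descriptions and its cache, each user forms a list of fewer than $n$ pairs of views that contains the true pair. The server can compute all four lists. It appends the position of the true pair in each list, which takes $4\lceil\log n\rceil$ bits.

Every user now knows both of its views. By Table II and Lemma 1, the view and the description of the requested file determine that file. There is no error for any values of the files. In particular, files of $\lfloor F\rfloor$ bits can be handled by using a subset of the alphabet.

Letting $n\to\infty$ in (9), the memory tends to

$$
\frac{8-3\lambda}{16-\frac{11}2\lambda}=M_0 .
$$

The rate for Types II and III tends to $2-\frac53M_0=R_0$, which exceeds the rate $1$ of Type I. This proves Theorem 1. ∎

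*Remark 3.* The gain can be seen in a single column. Choose $U=(i,c)$ uniformly, and an independent uniform bit $V_4$. Set $V_i=V_4$, and set the other two entries to $c$. Then $(V_1,\dots,V_4)$ has the column distribution of $\mathcal T$, and

$$
I(U;V_4)=I(V_1;V_2|U)=0,\qquad I(V_1;V_2)-I(V_1;V_2|V_4)=4-\tfrac52\lambda>0 .
$$

This violates Ingleton's inequality, which is the only consequence of linearity used in Appendix A.

## V. Conclusions

Nonlinear prefetching can strictly reduce the worst-case rate in the standard coded caching model. For two files and four users, we found the exact tradeoff under linear prefetching and showed that it is suboptimal precisely for $\frac14<M<\frac23$. We have not determined $R^*(M)$ on this interval. It also remains open whether a separation holds for $N=K=3$, and how large the nonlinear gain can be in bigger networks.

## Appendix A: Proof of Theorem 2

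Consider a scheme with linear prefetching. We first make two reductions.

*Exact decoding.* Suppose the error probability is at most $\epsilon$ and $F\ge1/\epsilon$. Append to each broadcast the four differences between the requested files and their estimates. Each difference has entropy at most $1+\epsilon F\le2\epsilon F$. Decoding becomes exact, and the caches are unchanged. The argument below uses only the entropies of the caches and broadcasts, so we may let $\epsilon\to0$ at the end, and we omit it from the notation.

*Symmetry.* Run the $2!\,4!$ relabelings of the scheme on independent segments of the files, as in [7]. The prefetching remains linear, and all joint entropies become invariant under relabeling the users and the files.

We measure entropy in units of the file size, so that $H(Z_k)\le M$ and $H(X_{\mathbf d})\le R$. Write

$$
X=X_{(2,2,2,1)},\qquad Y=X_{(2,2,1,1)},\qquad Z_{[i]}=(Z_1,\dots,Z_i),\qquad \delta=2-M-R,
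$$

where $Z_{[0]}$ is empty. Define

$$
\begin{aligned}
a_i&=H(Z_4\mid Z_{[i]},W_2), &&0\le i\le3,\\
s_i&=H(W_1\mid X,Z_{[i]},W_2), &&0\le i\le3,\\
t_i&=H(W_1\mid Y,Z_{[i]},W_2), &&0\le i\le2 .
\end{aligned}
$$

By symmetry and the chain rule,

$$
a_0+a_1+a_2+a_3=H(Z_{[4]}\mid W_2)\le1. \tag{10}
$$

**Step 1: decoding constraints.** User 1 decodes $W_2$ from $(Z_1,X)$. Hence

$$
s_1=H(W_1,W_2\mid X,Z_1)=2-H(X,Z_1),
$$

and likewise $t_1=2-H(Y,Z_1)$. It follows that

$$
s_1\ge\delta,\qquad t_1\ge\delta. \tag{11}
$$

User 4 decodes $W_1$ from $(Z_4,X)$ and from $(Z_4,Y)$. Hence $s_i\le H(Z_4\mid X,Z_{[i]},W_2)$, and similarly for $t_i$. This gives

$$
s_i\le a_i,\qquad t_i\le a_i,\qquad s_0\le M. \tag{12}
$$

Exchanging the two files and the pairs of users $\{1,2\}$ and $\{3,4\}$ fixes the demand of $Y$. Thus $H(W_2\mid Y)\ge H(W_2\mid Y,W_1)=t_0$, and

$$
M\ge H(Z_1\mid Y)=H(W_1,W_2\mid Y)-t_1\ge2t_0-t_1. \tag{13}
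$$

**Step 2: Shannon-type inequalities.** All variables are functions of $(W_1,W_2)$. By symmetry,

$$
\begin{aligned}
I(Z_1;Z_2\mid Y,W_2)&=t_0-2t_1+t_2\ge0,\\
I(Z_1;Z_2\mid X,W_2)&=s_0-2s_1+s_2\ge0,\\
I(Z_2;Z_3\mid X,Z_1,W_2)&=s_1-2s_2+s_3\ge0 .
\end{aligned} \tag{14}
$$

The first line and (13) give $M\ge3t_1-2t_2$. Twice the second line plus the third gives $3s_1\le2s_0+s_3$. Using (11) and (12), we obtain

$$
3\delta\le M+2a_2, \tag{15}
$$

$$
3\delta\le2a_0+a_3, \tag{16}
$$

$$
3\delta\le2M+a_3. \tag{17}
$$

**Step 3: linearity.** We claim that

$$
I(Z_1;Z_2\mid W_2)\le I(Z_1;Z_2\mid X,W_2)+I(Z_1;Z_2\mid Z_4,W_2)+I(X;Z_4\mid W_2). \tag{18}
$$

This is Ingleton's inequality. We include its proof by common information [17], to show that $X$ need not be linear.

Let $P_k=\{g\in G:\phi_k(g,0)=0\}$. Given $W_2$, knowing $Z_k$ is equivalent to knowing the coset $W_1+P_k$. Let $Q$ be the coset $W_1+(P_1+P_2)$. Given $W_2$, it is a function of $Z_1$ and also a function of $Z_2$. Since $|P_1+P_2|\,|P_1\cap P_2|=|P_1|\,|P_2|$, we have

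$$
H(Q\mid W_2)=I(Z_1;Z_2\mid W_2).
$$

With every term conditioned on $W_2$,

$$
H(Q)=H(Q\mid X)+I(Q;X)\le H(Q\mid X)+H(Q\mid Z_4)+I(X;Z_4).
$$

Moreover, $H(Q\mid V)\le I(Z_1;Z_2\mid V)$ for any $V$, because $Q$ is a function of each of $Z_1$ and $Z_2$. Taking $V=X$ and $V=Z_4$ proves (18).

The four terms of (18) are, in order,

$$
a_0-a_1,\qquad s_0-2s_1+s_2,\qquad a_1-a_2,\qquad a_0-s_0 .
$$

The last one uses $H(Z_4\mid X,W_2)=s_0$, which holds because $Z_4$ and $W_1$ determine each other given $(X,W_2)$. Thus (18) reads $2s_1-s_2\le2a_1-a_2$. Doubling this and using $2s_2\le s_1+s_3$ from (14) gives $3s_1\le4a_1-2a_2+s_3$. By (11) and (12),

$$
3\delta\le4a_1-2a_2+a_3. \tag{19}
$$

**Step 4: combination.** Adding three times (15), twice (16), and (19) gives

$$
18\delta\le3M+4(a_0+a_1+a_2)+3a_3 .
$$

Adding (17) to this gives

$$
21\delta\le5M+4(a_0+a_1+a_2+a_3).
$$

By (10) and $a_3\ge0$, we conclude that $18\delta\le3M+4$ and $21\delta\le5M+4$. Substituting $\delta=2-M-R$ yields (6) and (5), respectively.

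Finally, (5) holds with equality at $\left(\frac14,\frac32\right)$ and $\left(\frac49,\frac{34}{27}\right)$, and (6) holds with equality at $\left(\frac49,\frac{34}{27}\right)$ and $\left(\frac23,1\right)$. Memory sharing between the pairs (1) and the example of Section IV-A therefore meets the bounds (2), (5) and (6) on all of $[0,2]$. ∎

## Appendix B: Proof of Corollary 1

Since $R_0=2-\frac53M_0$,

$$
26M_0+21R_0-38=21M_0+18R_0-32=4-9M_0=\frac{2(5\log3-8)}{32-11\log3}.
$$

The denominator is positive, and the numerator is negative because $3^5=243<256=2^8$. So $(M_0,R_0)$ strictly violates both (5) and (6).

For $\frac14<M\le M_0$, share memory between $(M_0,R_0)$ and $\left(\frac14,\frac32\right)$, where (5) is tight. The resulting achievable pair strictly violates (5). For $M_0\le M<\frac23$, share memory with $\left(\frac23,1\right)$ instead, which gives a strict violation of (6). By Theorem 2, $R^*(M)<R_L(M)$ in both cases.

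For all other $M$, the linear codes in (1) meet the bounds (2), so $R^*(M)=R_L(M)$. ∎
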